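\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\A{\mathrm{A}}
\def\bi{{\bar\imath}}
\def\bj{{\bar\jmath}}
\def\bk{{\bar k}}
\def\bl{{\bar l}}
\def\CC{\mathbb{C}}
\def\KC{\mathcal{C}}
\def\End{\operatorname{End}}
\def\ep{\varepsilon}
\def\glMN{\mathfrak{gl}_{M|N}}
\def\om{\omega}
\def\ot{\otimes}
\def\ph{\varphi}
\def\pN{\mathfrak{p}_N}
\def\qN{\mathfrak{q}_N}
\def\si{\sigma}
\def\str{\operatorname{str}}
\def\Sym{\mathfrak{S}}
\def\X{\operatorname{X}}
\def\Y{\operatorname{Y}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{Quantum Liouville formula for Manin matrices\\ and for the strange Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
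We extend the quantum Liouville formula from the Yangian of $\glMN$ to Manin matrices over any ring, and to all unitary deformations of the Yang $R$-matrix. In particular, we obtain a closed formula for a quantum Berezinian in the Yangian of the queer Lie superalgebra $\qN$ for every $N$.
\end{abstract}

\section*{Introduction}

The Yangian $\Y(\glMN)$ is generated by the coefficients of the entries of a matrix series $T(u)$. It contains two distinguished central series. The series $Z(u)$ describes the square of the antipode. The quantum Berezinian $B(u)$ is an explicit polynomial in the entries of $T(u)$ and $T(u)^{-1}$ with shifted arguments. They are related by Nazarov's \emph{quantum Liouville formula}
\[
B(u+1)=Z(u)\,B(u),
\]
which was announced in \cite{N1} and proved in detail in \cite[Theorem 3.1]{N3}.

The quantum Berezinian has since been expressed through the Gauss decomposition \cite{G} and studied for arbitrary parity sequences \cite{CH1,HM}. It has been carried over to the double Yangian \cite{BK}. Liouville formulas are also known for the quantum affine superalgebra \cite{JLZ} and for a twisted super Yangian \cite{LWZ}. Each of these formulas concerns an algebra defined by one particular $R$-matrix. In the present article we show that the Liouville formula needs no $R$-matrix.

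In Section \ref{sec:1} we attach a Berezinian to any sequence of invertible matrices preserving a suitable family of quadratic relations. The idea of defining a Berezinian by a Koszul complex is due to Manin \cite{M}, and was developed in \cite{H,LS}. We let the relations vary along the sequence. One example is given by Manin matrices, whose Berezinians were studied in \cite{HM,MR}. Another is given by any unitary deformation of the Yang $R$-matrix.

In Section \ref{sec:2} we prove the Liouville formula in this generality. It expresses the naturality of a Massey product in the Koszul complex. For Manin matrices the formula holds over any ring, although the Berezinian need not be central, see Theorem \ref{main}. We assume there that the inverse matrices obey the Manin relations too, and we show by an example that this assumption cannot be dropped. The closest result known to us outside the theory of Yangians is that of Chan, Walton and Zhang \cite{CWZ}. They relate the square of the antipode to conjugation by the homological codeterminant, for a Hopf algebra coacting on an Artin--Schelter regular algebra. The quadratic algebras behind $\glMN$ are not regular when $MN>0$, and we use no Hopf algebra structure.

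In Section \ref{sec:3} we treat together the Yangians of $\glMN$ and of the two strange Lie superalgebras $\pN$ and $\qN$. For $\glMN$ we recover the theorem of \cite{N3}. For $\pN$ an analogue of the quantum Berezinian was considered in \cite{N5}. We obtain a Liouville formula in the extended Yangian of $\pN$.

Section \ref{sec:4} concerns the Yangian $\Y(\qN)$. Its series $Z(u)$ was constructed in \cite{N2} and expressed through the Gauss generators in \cite{CW}. A quantum Berezinian was introduced in \cite{N4} for $N=1$. Also for $N=1$, Chang and Hu \cite{CH2} obtained a Liouville formula after the substitution $u^2=s(s+1)$. We are not aware of any analogue for $N>1$ of the polynomial $B(u)$ from \cite{N1}. Our Theorem \ref{queer} provides one for every $N$.

\section{Definition of the Berezinian}
\label{sec:1}

Let $K$ be a commutative ring and $\A$ an associative unital $\ZZ_2$-graded $K$-algebra. Tensor products are taken over $K$ and obey the usual sign rule. Let $V$ be the free $K$-module with basis $e_1,\ldots,e_{M+N}$. The degree $\bi$ of $e_i$ is $0$ for $i\le M$ and $1$ for $i>M$. Let $W$ be the dual module, with the dual basis $f_i$. Let $E_{ij}\in\End V$ be the matrix units. Define $P\in\End(V\ot V)$ by $e_i\ot e_j\mapsto e_j\ot e_i\,(-1)^{\bi\bj}$. Subscripts of an operator will show the tensor factors where it acts.

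By a \emph{matrix} over $\A$ we mean an even invertible element $T$ of $\End V\ot\A$. Write
\[
T=\sum_{i,j}E_{ij}\ot T_{ij},\qquad T^{-1}=\sum_{i,j}E_{ij}\ot T'_{ij}.
\]
Then $T$ is an endomorphism of the right $\A$-module $V\ot\A$. We also define an endomorphism $T^\sharp$ of $W\ot\A$, so that
\begin{equation}\label{act}
T\,e_j=\sum_l e_l\ot T_{lj}\,(-1)^{(\bl+1)\bj},\qquad
T^\sharp f_i=\sum_k f_k\ot T'_{ik}.
\end{equation}
The operator $T^\sharp$ is characterised by the equality
\begin{equation}\label{can}
T_1\,T^\sharp_2\,c=c\qquad\text{where}\qquad c=\sum_i e_i\ot f_i.
\end{equation}
The same definition applies to tensor powers of $V$. We identify the dual of $V^{\ot p}$ with $W^{\ot p}$ so that $f_{i_p}\ot\cdots\ot f_{i_1}$ is dual to $e_{i_1}\ot\cdots\ot e_{i_p}$. By \eqref{can} we then have $(T_1\widetilde T_2)^\sharp=\widetilde T^\sharp_1\,T^\sharp_2$ for any two matrices $T$ and $\widetilde T$.

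For every $a\in\ZZ$ let $L[a]\subset V\ot V$ be a submodule spanned by a part of some homogeneous basis. Call a sequence of matrices $T[a]$ \emph{admissible} for the family $L$ if for every $a$
\begin{equation}\label{adm}
T_1[a]\,T_2[a-1]\ \text{ maps }\ L[a]\ot\A\ \text{ onto itself.}
\end{equation}
Then the inverse operator preserves $L[a]\ot\A$ too. Hence $T^\sharp_1[a-1]\,T^\sharp_2[a]$ preserves $L[a]^\perp\ot\A$, where $L[a]^\perp\subset W\ot W$ is the annihilator of $L[a]$.

For $p,q\ge0$ label the factors of $V^{\ot p}\ot W^{\ot q}$ from left to right by
\[
a+p-1,\ \ldots,\ a,\quad a,\ \ldots,\ a+q-1.
\]
Impose the relations $L[b]$ on each two factors $V$ labelled $b,b-1$. Impose the relations $L[b]^\perp$ on each two factors $W$ labelled $b-1,b$. Denote the quotient by $\KC^{p,q}[a]$. It is zero by definition if $p<0$ or $q<0$. Inserting $c$ between $V^{\ot p}$ and $W^{\ot q}$ gives an even map
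\[
d:\KC^{p,q}[a]\to\KC^{p+1,q+1}[a-1].
\]
We have $d^{\,2}=0$, because the sum of all $e_i\ot e_j\ot f_j\ot f_i$ lies in $L[b]\ot W^{\ot2}+V^{\ot2}\ot L[b]^\perp$ for any $b$. The direct sum $\KC$ of all the modules $\KC^{p,q}[a]$ is the \emph{Koszul complex} of $L$. For an admissible sequence the operators
\[
T_1[a+p-1]\cdots T_p[a]\ T^\sharp_{p+1}[a]\cdots T^\sharp_{p+q}[a+q-1]
\]
define an endomorphism $\rho$ of the right $\A$-module $\KC\ot\A$. It commutes with $d$ by \eqref{can}.

We say that $L$ has \emph{type} $(m,n)$ if all the modules $\KC^{p,q}[a]$ are free, and $\KC$ is a graded direct sum of a contractible complex and of free modules $K\om[a]$ with $a\in\ZZ$. Here the $\om[a]\in\KC^{m,n}[a]$ are to be cocycles, all of the same $\ZZ_2$-degree $\bar\om$. The cohomology of $\KC\ot\A$ is then the direct sum of the modules $\om[a]\ot\A$. So there are unique even elements $B[a]\in\A$ such that
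\[
\rho\,(\om[a])=\om[a]\ot B[a]\quad\text{modulo coboundaries.}
\]
We call them the \emph{Berezinians} of the sequence. They do not depend on the choice of $\om[a]$, and they are respected by homomorphisms of $\ZZ_2$-graded $K$-algebras.

\begin{Proposition}\label{mult}
Let $T[a]$ and $\widetilde T[a]$ be admissible sequences with Berezinians $B[a]$ and $\widetilde B[a]$. If all entries of the first sequence supercommute with all entries of the second, then the sequence $T[a]\,\widetilde T[a]$ is admissible and has Berezinians $B[a]\,\widetilde B[a]$.
\end{Proposition}

\begin{proof}
Operators from different sequences commute when they act in different tensor factors, and so do their inverses. This gives \eqref{adm}. By \eqref{can} it also gives $(T[a]\widetilde T[a])^\sharp=T^\sharp[a]\,\widetilde T^\sharp[a]$. Hence the product sequence acts on $\KC\ot\A$ as $\rho\,\widetilde\rho$.
\end{proof}

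Our first example is the \emph{constant symmetric family}. Here every $L[a]$ is spanned by
\[
e_i\ot e_j+e_j\ot e_i\,(-1)^{\bi\bj}\ \text{ with }\ i<j,\qquad e_i\ot e_i\ \text{ with }\ i\le M.
\]
Its admissible sequences will be called \emph{Manin sequences}. If $2$ is invertible in $K$, then the operator in \eqref{adm} maps $L[a]\ot\A$ into itself exactly when
\begin{equation}\label{manin}
(1-P)\,T_1[a]\,T_2[a-1]\,(1+P)=0.
\end{equation}
For $T[a]=T$ independent of $a$, this is the definition of a Manin matrix \cite{MR}. In that case \eqref{adm} says that both $T$ and $T^{-1}$ are Manin matrices.

\begin{Proposition}\label{sym}
The constant symmetric family has type $(M,N)$. For any Manin sequence
\begin{align}
B[a]={}&\sum_{\si\in\Sym_M}(-1)^\si\,T_{\si(1)1}[a+M-1]\cdots T_{\si(M)M}[a]\ \times\notag\\
&\sum_{\si\in\Sym_N}(-1)^\si\,T'_{M+1,M+\si(1)}[a]\cdots T'_{M+N,M+\si(N)}[a+N-1].\label{ber}
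\end{align}
\end{Proposition}

\begin{proof}
We write the tensor products within $V^{\ot p}$ and within $W^{\ot q}$ as products. The relations in $\KC$ are $e_i^2=0$ for $i\le M$, $f_i^2=0$ for $i>M$, and
\[
e_ie_j=-\,e_je_i\,(-1)^{\bi\bj},\qquad f_if_j=f_jf_i\,(-1)^{\bi\bj}\qquad\text{for}\quad i\neq j.
\]
So the ordered monomials form a basis. Let $p_i$ and $q_i$ be the exponents of $e_i$ and $f_i$ in a monomial. We have $d=\sum d_i$ where $d_i$ inserts $e_i\ot f_i$. The maps $d_i$ anticommute and preserve all the differences $p_j-q_j$. Decompose $\KC$ according to these differences.

Take a summand where $p_i-q_i\neq(-1)^{\bi}$ for some $i$. In it the pair $(p_i,q_i)$ takes exactly two values. The map $d_i$ is a bijection from the part with the smaller value onto the part with the larger one. Its inverse, extended by zero, is a contracting homotopy. The remaining summand is spanned by the cocycles
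\begin{equation}\label{om}
\om[a]=e_1\cdots e_M\ot f_{M+1}\cdots f_{M+N}.
\end{equation}
Hence $B[a]$ is the coefficient of this monomial in $\rho\,(\om[a])$. By \eqref{act} it equals \eqref{ber}.
\end{proof}

For the second example let $K=\CC[[h]]$. By a \emph{unitary deformation of the Yang $R$-matrix} we mean a collection of even elements $R[a,b]\in\End(V\ot V)$, defined for all integers $a\neq b$, such that
\begin{gather}
R[a,b]=1-P\,(a-b)^{-1}\mod h,\notag\\
R_{12}[a,b]\,R_{13}[a,b']\,R_{23}[b,b']=R_{23}[b,b']\,R_{13}[a,b']\,R_{12}[a,b],\label{ybe}\\
R_{12}[a,a-1]\,R_{21}[a-1,a]=0.\label{uni}
\end{gather}
In \eqref{ybe} the integers $a,b,b'$ are distinct. The relation \eqref{uni} is the only part of the usual unitarity condition that we need.

\begin{Proposition}\label{def}
For any unitary deformation the family $L[a]=\operatorname{Ker}R[a,a-1]$ has type $(M,N)$. Modulo $h$ it is the constant symmetric family. A sequence of matrices is admissible if for all $a$
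\begin{equation}\label{rtta}
R[a,a-1]\,T_1[a]\,T_2[a-1]=T_2[a-1]\,T_1[a]\,R[a,a-1].
\end{equation}
\end{Proposition}

\begin{proof}
The two factors in \eqref{uni} reduce modulo $h$ to $1-P$ and $1+P$. Their ranks are at least those of the reductions, so by \eqref{uni} they are equal to them. Therefore the kernel and the image of $R[a,a-1]$ are direct summands, and $L[a]$ reduces to the symmetric tensors. It follows that the kernel of $R[a,a-1]$ on $V\ot V\ot\A$ is $L[a]\ot\A$. Since the matrices are invertible, \eqref{rtta} now implies \eqref{adm}.

Next we use the standard fusion argument. Put $a_i=a+p-i$ and take the ordered products
\[
\prod_{j=2}^p\ \prod_{i=1}^{j-1}R_{ij}[a_i,a_j]\qquad\text{and}\qquad
\prod_{j=2}^p\ \prod_{i=1}^{j-1}R_{ji}[a_j,a_i].
\]
Modulo $h$ they are the antisymmetrizer and the symmetrizer on $V^{\ot p}$, see \cite[Section 3]{N3}. Let $L_k\subset V^{\ot p}$ be the submodule with $L[a_k]$ in the factors $k,k+1$. By \eqref{ybe} the first product can be reordered to end with $R_{k,k+1}[a_k,a_{k+1}]$, for any $k$. So it vanishes on the sum of all $L_k$. The second product can be reordered to begin with $R_{k+1,k}[a_{k+1},a_k]$. So by \eqref{uni} its image lies in the intersection of all $L_k$.

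Thus each of the modules $\KC^{p,0}[a]$ and $\KC^{0,p}[a]$ has rank not less than the dimension of its reduction modulo $h$. Hence these modules are free, and so are their tensor products $\KC^{p,q}[a]$.

The subcomplex of $\KC$ with given $a+p$ and $a+q$ has free terms of finite rank. By the Smith normal form, it is a graded direct sum of complexes of the form $K$ or $h^r:K\to K$. By Proposition \ref{sym} the cohomology of its reduction has dimension at most one. So always $r=0$, and the summands $K$ occur in the same places as for the constant symmetric family.
\end{proof}

\section{Liouville formula}
\label{sec:2}

The next two theorems are our main general results.

\begin{Theorem}\label{main}
Let $T[a]$ be a Manin sequence over any $\ZZ_2$-graded ring. Define $B[a]$ by \eqref{ber}. Then for all indices $i$ and $j$
\[
\sum_k T_{kj}[a+M]\,B[a]\,T'_{ik}[a+N]=\delta_{ij}\,B[a+1].
\]
\end{Theorem}

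\begin{Theorem}\label{gen}
For any family $L$ of type $(m,n)$ and any $a$, the Koszul complex determines an even operator $\mu=\sum\mu_{ij}E_{ij}\in\End V$ such that for every admissible sequence over every $\A$
\begin{equation}\label{lio}
\sum_{k,l}\mu_{kl}\,T_{lj}[a+m]\,B[a]\,T'_{ik}[a+n]=\mu_{ij}\,B[a+1].
\end{equation}
For the constant symmetric family $\mu=(-1)^M$. For the family coming from any unitary deformation of the Yang $R$-matrix, $\mu$ is invertible.
\end{Theorem}

For the Yangian $\Y(\glMN)$ the matrices $T[a]=T(u-N+a)$ form a Manin sequence, and $B[0]$ is the series $B(u)$ of \cite{N3}. This series is central, as we will see again in Section \ref{sec:3}. Once it is taken out of the sum in Theorem \ref{main}, the sum left over is $\delta_{ij}Z(u)$ by the definition of $Z(u)$. So we get \cite[Theorem 3.1]{N3}.

For a constant sequence $T[a]=T$, Theorem \ref{main} is the following identity for the Berezinian of a Manin matrix with a Manin inverse:
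\[
\sum_k T_{kj}\,(\operatorname{Ber}T)\,T'_{ik}=\delta_{ij}\operatorname{Ber}T.
\]

Theorem \ref{main} is contained in Theorem \ref{gen}, which we will now prove.

\begin{proof}[Proof of Theorem \ref{gen}]
Concatenation of tensors gives maps
\[
\ell:V\ot\KC^{p,q}[b]\to\KC^{p+1,q}[b],\qquad r:\KC^{p,q}[b]\ot W\to\KC^{p,q+1}[b].
\]
They commute with each other and with $d$. They also commute with $\rho$, if we extend $\rho$ to the extra factors $V$ and $W$ by $T[b+p]$ and $T^\sharp[b+q]$. Note that $d$ does not change $b+p$ and $b+q$.

Take a cocycle $z\in V\ot\KC^{m,n}[a]\ot W\ot\A$. The complex $\KC\ot\A$ is exact outside the bidegree $(m,n)$. Hence we can choose
\[
\xi\in\KC^{m,n-1}[a+1]\ot W\ot\A,\qquad \eta\in V\ot\KC^{m-1,n}[a+1]\ot\A
\]
with $d\xi=\ell z$ and $d\eta=rz$. Then $r\xi-\ell\eta$ is a cocycle in $\KC^{m,n}[a+1]\ot\A$. Let $\Phi(z)$ be its class.

By the same exactness $\xi$ and $\eta$ are unique up to coboundaries, so $\Phi(z)$ is well defined. If $z=dz'$ then we can take $\xi=\ell z'$ and $\eta=rz'$, and get $\Phi(z)=0$. Thus $\Phi$ is a right $\A$-linear map on cohomology. It is obtained by extension of scalars from the case $\A=K$, and it is even. So we can define an even operator $\mu$ over $K$ by
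\[
\Phi(e_l\ot\om[a]\ot f_k)=\mu_{kl}\,(-1)^{\bl(\bar\om+1)}\,\om[a+1].
\]

The elements $\rho\,\xi$ and $\rho\,\eta$ are a valid choice for the cocycle $\rho z$. Therefore $\Phi\rho=\rho\,\Phi$. By \eqref{act}, modulo coboundaries $\rho$ maps $e_j\ot\om[a]\ot f_i$ to
\[
\sum_{k,l}e_l\ot\om[a]\ot f_k\ot T_{lj}[a+m]\,B[a]\,T'_{ik}[a+n]\,(-1)^{(\bl+1)\bj+(\bl+\bj)(\bar\om+\bk)}.
\]
After we apply $\Phi$, only the terms with $\bk=\bl$ remain, and all of them get the sign $(-1)^{\bj(\bar\om+1)}$. On the other hand, $\rho\,\Phi$ maps the same cocycle to $\om[a+1]\ot\mu_{ij}B[a+1]$ with the same sign. This proves \eqref{lio}.

Now take the constant symmetric family. Write $\om$ for the monomial \eqref{om}, so that $\bar\om=N$ modulo $2$. The operator $\mu$ is diagonal, because $d$ preserves the differences $p_i-q_i$. Let $\om_i$ be the monomial obtained from $\om$ by deleting the factor with the index $i$.

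If $i\le M$ then $e_i\,\om=0$ and $\om f_i=(-1)^{M-i}\,d\om_i$. Hence
\[
\Phi(e_i\ot\om\ot f_i)=-(-1)^{M-i}\,e_i\,\om_i=(-1)^M\om.
\]
If $i>M$ then $\om f_i=0$ and $e_i\,\om=(-1)^{i-1}\,d\om_i$. Hence
\[
\Phi(e_i\ot\om\ot f_i)=(-1)^{i-1}\,\om_if_i=(-1)^{M+N-1}\om.
\]
In both cases $\mu_{ii}=(-1)^M$. Finally, the construction of $\Phi$ commutes with reduction modulo $h$. So for a unitary deformation $\mu$ reduces to a non-zero scalar, and is invertible.
\end{proof}

One may ask whether Theorem \ref{main} holds for all invertible solutions of \eqref{manin}, that is whether ``onto'' in \eqref{adm} can be replaced by ``into''. This makes no difference if every one-sided inverse of a square matrix over $\A$ is two-sided. Indeed, the operator induced on the quotient by $L[a]\ot\A$ is surjective, and is then bijective. In general the answer is negative.

\begin{Proposition}\label{sharp}
Let $M=0$ and $N=2$. There is a matrix $T$ over a complex algebra such that the constant sequence $T[a]=T$ obeys \eqref{manin}, but the equality of Theorem \ref{main} fails.
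\end{Proposition}

\begin{proof}
Put $\ep_{12}=-\ep_{21}=1$ and $\ep_{11}=\ep_{22}=0$. Let $\A$ have even generators $D$ and $x_{ij}$ with $i,j=1,2$, and the relations
\begin{equation}\label{rew}
x_{i1}x_{j2}D=x_{i2}x_{j1}D+\ep_{ij},\qquad x_{1i}Dx_{2j}=x_{2i}Dx_{1j}+\ep_{ij}.
\end{equation}
They say that the matrix
\[
T=\begin{pmatrix}x_{22}D&-x_{12}D\\-x_{21}D&x_{11}D\end{pmatrix}
\]
has a two-sided inverse with the entries $T'_{ij}=x_{ij}$. The second relations in \eqref{rew} also give $T_{i1}T_{j2}-T_{i2}T_{j1}=\ep_{ij}D$, which implies \eqref{manin}.

Order the words by length and then lexicographically, with $x_{11}>x_{12}>x_{21}>x_{22}>D$. Read \eqref{rew} as rewriting rules. The only ambiguities are $x_{i1}x_{12}Dx_{2j}$ and $x_{1i}Dx_{21}x_{j2}D$. The two reductions of the first word are equal to $x_{i2}x_{21}Dx_{1j}$ plus the two sides of the identity
\[
\ep_{1j}x_{i2}+\ep_{i1}x_{2j}=\ep_{i2}x_{1j}+\ep_{2j}x_{i1}.
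\]
The two reductions of the second word are equal to $x_{2i}Dx_{12}x_{j1}D$ plus the two sides of the identity
\[
(\ep_{1j}x_{2i}+\ep_{i1}x_{j2})D=(\ep_{i2}x_{j1}+\ep_{2j}x_{1i})D.
\]
By the Diamond Lemma \cite{B}, the words containing no left hand side of \eqref{rew} form a basis of $\A$. Here $B=x_{11}x_{22}-x_{12}x_{21}$. For $i=j=1$ the equality in question reads
\[
x_{22}DBx_{11}-x_{21}DBx_{12}=B.
\]
It involves six distinct basis words, so it is false.
\end{proof}

In this example the entries of $T^{-1}$ generate a free algebra. By transposing $T$ and passing to the opposite algebra, we get an invertible Manin matrix in the sense of \cite{CF} whose inverse is not a Manin matrix. So \cite[Theorem 1]{CF} needs an assumption such as the invertibility of the determinant, which is used in its proof.

\section{Central series in the Yangians}
\label{sec:3}

From now on the ground field is $\CC$, and we extend scalars to $K=\CC[[s^{-1}]]$ when needed. Consider a solution
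\[
R(u,v)=1-\frac{P}{u-v}+\frac{Q}{u+v}
\]
of the Yang--Baxter equation, where $Q\in\End(V\ot V)$ is even and $PQP=-Q$. We make two assumptions.
\begin{itemize}
\item[(i)] There is a series $\ph(s)\in s+K$ such that $R(u,v)\,R(-u,-v)=0$ for $u=\ph(s+1)$, $v=\ph(s)$.
\item[(ii)] There is a graded subspace $\mathfrak g\subset\End V$ such that $Q$ commutes with $X_1+X_2$ for all $X\in\mathfrak g$, and every even operator on $V$ commuting with $\mathfrak g$ is a scalar.
\end{itemize}
Let $\Y$ be the $\ZZ_2$-graded algebra generated by the coefficients of the series
\[
T_{ij}(u)=\delta_{ij}+T^{(1)}_{ij}u^{-1}+T^{(2)}_{ij}u^{-2}+\ldots
\]
of degree $\bi+\bj$, with the relations
\begin{equation}\label{rtt}
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v).
\end{equation}
The comultiplication $\Delta$ on $\Y$ maps $T(u)$ to the product of its two copies over $\Y\ot\Y$.

There are three basic examples. If $Q=0$ and $\ph(s)=s$, then $\Y=\Y(\glMN)$. In the other two $M=N$, and we rename the indices $N+1,\ldots,2N$ as $-1,\ldots,-N$.

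The extended Yangian $\X(\pN)$ of the periplectic Lie superalgebra corresponds to
\[
Q=\sum_{i,j}E_{ij}\ot E_{-i,-j}\,(-1)^{\bi\bj+\bi+\bj},\qquad \ph(s)=s.
\]
Here $QP=Q=-PQ$ and $R(u,v)R(-u,-v)=1-(u-v)^{-2}$. These relations, the $\pN$-invariance of $Q$ and the Yang--Baxter equation can be found in \cite[Sections 4 and 5]{N5}.

For the queer Lie superalgebra put
\[
Q=PJ_1J_2,\qquad J=\sum_iE_{i,-i}\,(-1)^{\bi},\qquad\ph(s)=\sqrt{s(s+1)}=s+\tfrac12+\ldots\,.
\]
By \cite[Section 2]{N2} the Yang--Baxter equation holds, $\qN$ is the supercommutant of $J$, and
\[
R(u,v)R(-u,-v)=1-(u-v)^{-2}-(u+v)^{-2}.
\]
The last relation implies (i). The Yangian $\Y(\qN)$ is the quotient of $\Y$ by the relations $T_{ij}(-u)=T_{-i,-j}(u)$.

For $\mathfrak g=\pN$ and $\mathfrak g=\qN$ the even part of $\mathfrak g$ acts irreducibly on both graded components of $V$, and the odd part is non-zero. So (ii) holds in both examples.

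In general, (i) and the equality $R_{21}(v,u)=R(-u,-v)$ show that
\[
R[a,b]=R(\ph(s-N+a),\ph(s-N+b))
\]
is a unitary deformation of the Yang $R$-matrix with $h=s^{-1}$. By Proposition \ref{def} the sequence $T[a]=T(\ph(s-N+a))$ over $\Y[[s^{-1}]]$ is admissible. We call $B(s)=B[0]$ the \emph{quantum Berezinian} for $\Y$. Its leading term is $1$. The substitution $s\mapsto s+1$ shifts all the labels by one, so $B[1]=B(s+1)$.

\begin{Theorem}\label{yang}
The coefficients of $B(s)$ are central in $\Y$, and $\Delta(B(s))=B(s)\ot B(s)$. For all indices $i$ and $j$
\[
\sum_kT_{kj}(\ph(s+M-N))\,T'_{ik}(\ph(s))=\delta_{ij}\,B(s+1)\,B(s)^{-1}.
\]
\end{Theorem}

\begin{proof}
The statement about $\Delta$ follows from Proposition \ref{mult}. To prove centrality, take
\[
\A=(\End V\ot\Y)((v^{-1}))[[s^{-1}]].
\]
Expand $\widetilde T[a]=R(\ph(s-N+a),v)$ in powers of $s^{-1}$. Regard it as a matrix over $\A$ whose entries come from the second tensor factor of $R$. This sequence is admissible by the Yang--Baxter equation. Its Berezinian $\gamma=\widetilde B[0]$ is a series with leading term $1$ and with even coefficients from $\End V$.

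The series $g=T(v)$ is an even invertible element of $\A$. The relation \eqref{rtt} says that $\widetilde T[a]\,T[a]$ is obtained from $T[a]\,\widetilde T[a]$ by conjugating all the entries by $g$. So Proposition \ref{mult} gives
\begin{equation}\label{conj}
\gamma\,B(s)=g\,B(s)\,\gamma\,g^{-1}.
\end{equation}

Let $X\in\mathfrak g$ be homogeneous, and let $\zeta$ be a variable of the same $\ZZ_2$-degree with $\zeta^2=0$. By (ii) the constant matrix $1+X\ot\zeta$ also satisfies \eqref{rtt}. Its Berezinians have the form $1+\chi_a\zeta$ with $\chi_a\in K$, where $\chi_a=0$ for odd $X$. The argument leading to \eqref{conj} applies to this matrix in place of $T(u)$, and shows that $\gamma$ commutes with $X$. So $\gamma$ is a scalar series by (ii). Now \eqref{conj} says that $B(s)$ commutes with $T(v)$, as required.

Next apply \eqref{lio} with $a=0$ to the matrix $1+X\ot\zeta$. The coefficients of $\zeta$ give
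\[
\mu X-X\mu=(\chi_1-\chi_0)\,\mu.
\]
Multiplying by $\mu^{-1}$ and taking the ordinary trace yields $\chi_1=\chi_0$. So $\mu$ is an invertible scalar by (ii). The last statement of the theorem now follows from \eqref{lio} and the centrality of $B(s)$.
\end{proof}

If $M=N$, then by Theorem \ref{yang} there is a central series $Z(u)$ such that
\begin{equation}\label{Z}
\sum_kT_{kj}(u)\,T'_{ik}(u)=\delta_{ij}\,Z(u),\qquad B(s+1)=Z(\ph(s))\,B(s).
\end{equation}
The second equation has only one solution with leading term $1$. So the point of \eqref{Z} is that this solution is a polynomial in the entries of the matrices $T[a]$ and their inverses. We will write such polynomials explicitly, first for $\pN$ and then for $\qN$.

The algebra $\X(\pN)$ has a central series $C(u)$ defined by $Q\,T_1(u)\,T_2(-u)=Q\ot C(u)$. The square of the antipode maps $T(u)$ to $C(u)^{-1}C(-u)\,T(u)$, see \cite[Propositions 3 and 5]{N5} where $C(u)$ is denoted by $Z(u)$. Define
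\begin{align*}
B^*(u)={}&\sum_{\si\in\Sym_N}(-1)^\si\,T_{-\si(1),-1}(u)\,T_{-\si(2),-2}(u+1)\cdots T_{-\si(N),-N}(u+N-1)\ \times\\
&\sum_{\si\in\Sym_N}(-1)^\si\,T'_{1\si(1)}(u+N-1)\,T'_{2\si(2)}(u+N-2)\cdots T'_{N\si(N)}(u).
\end{align*}

\begin{Corollary}\label{peri}
For $\X(\pN)$ we have $B^*(u)=B(u)^{-1}$ and $C(u)\,B^*(u+1)=C(-u)\,B^*(u)$.
\end{Corollary}

\begin{proof}
Let $\mathrm S$ be the antipode. Applying it to the equality $T(u)T(u)^{-1}=1$ gives
\[
\sum_k\mathrm S^2(T_{kj}(u))\,T'_{ik}(u)=\delta_{ij}.
\]
Therefore $Z(u)=C(u)\,C(-u)^{-1}$.

Let $\pi$ be the automorphism $E_{ij}\mapsto E_{-i,-j}$ of $\End V$. Then $(\pi\ot\pi)(P)=-P$. So $(\pi\ot\pi)(R(-u,-v))$ is again an $R$-matrix of our class, with $Q$ replaced by $Q^\circ=-(\pi\ot\pi)(Q)$. The series $T_{-i,-j}(-u)$ satisfy the corresponding relations \eqref{rtt}.

Since $Q^\circ P=-Q^\circ$, the operator $Q^\circ$ vanishes on the symmetric tensors. Hence the family $L$ for this $R$-matrix is the constant symmetric one. By \eqref{ber} the corresponding quantum Berezinian is $B^*(1-s)$. Theorem \ref{yang} now shows that $B^*(u)$ is central and that $B^*(u)=Z(u)\,B^*(u+1)$. Both statements follow.
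\end{proof}

For instance, let $N=1$. The representation $T(u)\mapsto R(u,v)$ maps
\[
C(u)\mapsto1-\frac1{(u+v)^2},\qquad B^*(u)\mapsto\frac{(u+v-1)(u-v)}{(u+v)(u-v-1)},
\]
in agreement with Corollary \ref{peri}.

The corollary implies that $B^*(u)=1$ in the quotient of $\X(\pN)$ by the relation $C(u)=1$. In particular, the sum of the elements $T^{(2)}_{ii}(-1)^{\bi}$ becomes a polynomial in the $T^{(1)}_{ij}$ there. This seems to be at variance with the description of that quotient in \cite{N5} as a deformation of the enveloping algebra of the whole twisted current Lie superalgebra. We have used no results of \cite{N5} about the quotient.

\section{Quantum Berezinian for the queer Yangian}
\label{sec:4}

In this section $R(u,v)$ is the $R$-matrix for $\qN$. Introduce the odd operators
\[
E=\sum_{i>0}E_{i,-i},\qquad F=\sum_{i>0}E_{-i,i},\qquad H=E+F.
\]
Then $J=E-F$, $H^2=1$, $J^2=-1$ and $HJ=-JH$. A single subscript of $E,F,H$ or $J$ will indicate a tensor factor. Put
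\[
u_k=\ph(s-k)=\sqrt{(s-k)(s-k+1)},\qquad
n_k=\frac{u_kJ_k-u_{k+1}J_{k+1}}{s-k}.
\]
Define the following operators with coefficients in $K$:
\[
x_k^\pm=H_k-H_{k+1}\pm n_k,\qquad
y^\pm=\sum_{k=1}^N\Bigl(H_k\pm\frac{s-N}{u_k}\,J_k\Bigr),\qquad
\Omega^\pm=x_1^\pm\cdots x_{N-1}^\pm\,y^\pm.
\]
We will see that the operators $S_k=1-R_{k,k+1}(u_k,u_{k+1})$ satisfy the Coxeter relations of the symmetric group. Let $G\in\End V^{\ot N}$ be the image of $\sum(-1)^\si\si$ under the resulting representation of $\Sym_N$. Let $\str$ denote the supertrace over $V^{\ot N}$.

\begin{Theorem}\label{queer}
For any $N\ge1$ the quantum Berezinian for $\Y(\qN)$ equals
\[
B(s)=\frac{(-1)^{N(N+1)/2}}{4^N\,N^2\,N!\,\sqrt{1-N/s}}\
\str\bigl(\,\Omega^-G\ T_1(u_1)\cdots T_N(u_N)\ \Omega^+\,T_N(u_N)^{-1}\cdots T_1(u_1)^{-1}\bigr).
\]
This series is central and group-like, and $B(s+1)=Z\bigl(\sqrt{s(s+1)}\,\bigr)\,B(s)$.
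\end{Theorem}

The last sentence is a special case of Theorem \ref{yang}. For $N=1$ the series $B(s)$ is inverse to the series denoted by $Q(s)$ in \cite{CH2}, since the two difference equations then agree.

\begin{Corollary}
In $\Y(\qN)$ we have $B(s)\,B(-s)=1$. The coefficients of $B(s)$ at $s^{-1},s^{-3},\ldots$ are free generators of the centre.
\end{Corollary}

\begin{proof}
The series $Z(u)$ is even, and its coefficients at $u^{-2},u^{-4},\ldots$ freely generate the centre \cite[Theorem 3.4]{N2}. So $Z(\ph(s))$ is invariant under $s\mapsto-s-1$. Hence $B(-s)^{-1}$ solves the same difference equation as $B(s)$, and equals it. Thus $\log B(s)$ is odd. Now compare the coefficients at $s^{-2},s^{-4},\ldots$ in
\[
\log B(s+1)-\log B(s)=\log Z(\ph(s)).
\]
This gives an invertible triangular substitution between the two families of elements.
\end{proof}

We will deduce the formula in Theorem \ref{queer} from the next three propositions. In them we may extend scalars to the algebraic closure of $\CC((s^{-1}))$, because the terms of the Koszul complex are free over $K$.

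\begin{Proposition}\label{gauge}
For each $p$ there is an even invertible operator $g$ on $V^{\ot p}$ which commutes with $H_1,\ldots,H_p$ and satisfies, for all $k<p$,
\[
g\,(J_k-J_{k+1})\,g^{-1}=n_k,\qquad g\,P_{k,k+1}\,g^{-1}=S_k,\qquad
g\,\sum_{l=1}^pJ_l\ g^{-1}=\pm\sqrt{s(s-p)}\ \sum_{l=1}^p\frac{J_l}{u_l}.
\]
\end{Proposition}

\begin{proof}
The anticommutator is a non-degenerate symmetric form on the span of $J_1,\ldots,J_p$. We have $u_k^2+u_{k+1}^2=2(s-k)^2$ and $u_k^2-u_{k+1}^2=2(s-k)$. We also have
\[
n_k^2=-2,\qquad n_kn_{k+1}+n_{k+1}n_k=2.
\]
So the vectors $n_k$ have the same Gram matrix as the vectors $J_k-J_{k+1}$. The sum of the $J_l/u_l$ is orthogonal to every $n_k$, and its square is $-p/(s(s-p))$. Hence the first and third formulas of the proposition prescribe an isometry. Choose the sign so that its determinant is $1$. Then the isometry is conjugation by an even element $g$ of the Clifford algebra generated by the $J_l$. This element commutes with every $H_l$.

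We now use Sergeev's factorization of the transpositions \cite{S}. The operator
\[
t_k=-\tfrac12\,P_{k,k+1}(J_k-J_{k+1})
\]
anticommutes with every $J_l$, so it commutes with $g$. It remains to note that $P_{k,k+1}=t_k(J_k-J_{k+1})$, while
\[
S_k=P_{k,k+1}\,\frac{u_k+u_{k+1}-(u_k-u_{k+1})\,J_kJ_{k+1}}{2(s-k)}=t_k\,n_k.\qedhere
\]
\end{proof}

In particular, the $S_k$ satisfy the Coxeter relations. Further,
\begin{equation}\label{xEF}
g^{-1}x_k^+\,g=2(E_k-E_{k+1}),\qquad g^{-1}x_k^-\,g=2(F_k-F_{k+1}).
\end{equation}

Identify $V^{\ot p}\ot W^{\ot p}$ with $\End V^{\ot p}$. Then $\KC^{p,p}[N-p]$ is the quotient of $\End V^{\ot p}$ by the span of all the elements
\begin{equation}\label{rel}
(1+S_k)\,X\quad\text{and}\quad X\,(1-S_k)\qquad\text{with}\quad k<p.
\end{equation}
The differential is $X\mapsto X\ot1$. By \eqref{can} the map $\rho$ takes $X$ to its conjugate by $T_1(u_1)\cdots T_p(u_p)$.

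\begin{Proposition}\label{coc}
The element $\Omega^+$ is a cocycle in $\KC^{N,N}[0]$.
\end{Proposition}

\begin{proof}
Take $p=N+1$ and conjugate by $g^{-1}$. The relations \eqref{rel} become those of the constant symmetric family. Modulo them, conjugation by a transposition is multiplication by $-1$.

By its definition $y^+$ anticommutes with $x_1^+,\ldots,x_{N-1}^+$ and also with $x_N^+$. We have $E_kF_l+F_lE_k=\delta_{kl}$. So by \eqref{xEF} the element $g^{-1}y^+g$ is a linear combination of $E_1,\ldots,E_{N+1}$ and of the sum $F_1+\ldots+F_{N+1}$. Therefore $g^{-1}(\Omega^+\ot1)\,g$ is a linear combination of terms of two kinds.

A term of the first kind is a product of $N$ distinct operators $E_k$. It is conjugate by a permutation to $d\,(E_1\cdots E_N)$. The latter vanishes, because the class of $E_1\cdots E_N$ is a multiple of the cocycle \eqref{om}.

A term of the second kind is a product of $N-1$ distinct operators $E_k$ and of $F_1+\ldots+F_{N+1}$. It commutes with the transposition of the two remaining tensor factors, so it vanishes too.
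\end{proof}

\begin{Proposition}\label{cyc}
The function $\theta(X)=\str(\Omega^-GX)$ is well defined on $\KC^{N,N}[0]$ and vanishes on the coboundaries.
\end{Proposition}

\begin{proof}
By Proposition \ref{gauge} with $p=N$, the element $y^-$ commutes with $S_1,\ldots,S_{N-1}$. By \eqref{xEF} the product $x_1^-\cdots x_{N-1}^-$ anticommutes with them. Hence $\Omega^-GS_k=-\Omega^-G$ and $S_k\,\Omega^-G=\Omega^-G$. So $\theta$ vanishes on the elements \eqref{rel}.

It remains to show that the partial supertrace $\str_N(\Omega^-G)$ over the last tensor factor is zero. For $N=1$ this holds because $\Omega^-$ is odd. Let $N>1$. Let $G'$ and $G''$ be the antisymmetrizer and the symmetrizer for $S_1,\ldots,S_{N-2}$. Then
\[
(N-1)!\,G=G'\,(1-(N-1)S_{N-1})\,G'\qquad\text{and}\qquad\Omega^-G'=G''\,\Omega^-.
\]
Therefore
\[
(N-1)!\ \Omega^-G=G''\,x_1^-\cdots x_{N-2}^-\,D\,y^-\,G'\qquad\text{where}\qquad D=x_{N-1}^-\,(1-(N-1)S_{N-1}).
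\]
Only $D$ and $y^-$ act in the last tensor factor. So it suffices to prove that $\str_N(Dy^-)=0$.

Put $\alpha=(u_{N-1}-u_N)^{-1}$ and $\beta=(u_{N-1}+u_N)^{-1}$. Then
\[
\alpha^2+\beta^2=1,\qquad \alpha-\beta=(s-N)/u_N,\qquad S_{N-1}=(\alpha+\beta J_{N-1}J_N)\,P_{N-1,N}.
\]
We also have $x_{N-1}^-=U_{N-1}+U'_N$ where $U=H-(\alpha+\beta)J$ and $U'=-H+(\alpha-\beta)J$. For any operators $X,X'$ on $V$ we have $\str_2(X_1X'_2P)=XX'$. Using this rule we find that
\[
\str_N(x_{N-1}^-S_{N-1})=\alpha\,(U+U')-\beta\,(U+JU'J)=0.
\]
For an odd operator $Y$ on $V$ the same rule gives
\[
\str_N(x_{N-1}^-S_{N-1}Y_N)=\alpha\,(UY-YU')-\beta\,(UJYJ+JYU'J).
\]
The right hand sides here act in the factor $N-1$. The last expression equals $2(\alpha-\beta)$ for $Y=H$, and equals $2$ for $Y=J$.

The supertraces of $1$ and $JH$ on $V$ are $0$ and $2N$. So for $Y=1,H,J$ the value of $\str_N(x_{N-1}^-Y_N)$ is respectively $0$, $2N(\alpha-\beta)$, $2N$. Altogether
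\[
\str_N(D)=0,\qquad\str_N(DH_N)=2(\alpha-\beta),\qquad\str_N(DJ_N)=2.
\]
The part of $y^-$ acting in the last tensor factor is $H_N-(\alpha-\beta)J_N$. Hence $\str_N(Dy^-)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{queer}]
By Proposition \ref{coc} we have $\rho\,(\Omega^+)=\Omega^+\ot B(s)$ modulo coboundaries. So by Proposition \ref{cyc} the supertrace in the theorem equals $\theta(\Omega^+)\,B(s)$. We need to compute $\theta(\Omega^+)$.

Take $p=N$ in Proposition \ref{gauge}. Then $G_0=g^{-1}Gg$ is the usual antisymmetrizer. Put
\[
\mathbf E=E_1+\ldots+E_N,\qquad\Pi_E=(E_1-E_2)\cdots(E_{N-1}-E_N),
\]
and define $\mathbf F$ and $\Pi_F$ in the same way. With $\kappa=\pm\sqrt{1-N/s}$ we have
\begin{align*}
g^{-1}\Omega^+g&=2^{N-1}\,\Pi_E\,\bigl((1+\kappa)\,\mathbf E+(1-\kappa)\,\mathbf F\bigr),\\
g^{-1}\Omega^-g&=2^{N-1}\,\Pi_F\,\bigl((1+\kappa)\,\mathbf F+(1-\kappa)\,\mathbf E\bigr).
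\end{align*}
The odd operators $\mathbf E$ and $\mathbf F$ have zero squares. They supercommute with $\Pi_E$, $\Pi_F$ and $G_0$. So by the cyclic property of the supertrace
\[
\str(\Pi_F\mathbf E\,G_0\,\Pi_E\mathbf F)=-\str(\Pi_F\mathbf F\,G_0\,\Pi_E\mathbf E).
\]
We also have $\Pi_E\mathbf E=N\,E_1\cdots E_N$ and $\Pi_F\mathbf F=N\,F_1\cdots F_N$. Since $(1+\kappa)^2-(1-\kappa)^2=4\kappa$,
\begin{align*}
\theta(\Omega^+)&=4^NN^2\,\kappa\,\str(F_1\cdots F_N\,G_0\,E_1\cdots E_N)\\
&=(-1)^{N(N+1)/2}\,4^NN^2\,\kappa\,\str(E_1F_1\cdots E_NF_N\,G_0).
\end{align*}
Here $EF$ is the projector onto the even part of $V$, so the last supertrace is $N!$. Modulo $s^{-1}$ the same computation applies with $g=1$ and $\kappa=1$. This shows that $\kappa=\sqrt{1-N/s}$, and completes the proof.
\end{proof}

\end{document}
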